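# A BASIS FOR THE RADICAL OF BRAUER ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit basis of the whole radical of the Brauer algebra $\mathcal B_f^{(x)}$, for all $f$ and $x$, over any field of characteristic zero or greater than $f$. The basis is indexed by pairs of up-down tableaux. The same construction gives bases of all simple modules and of the radicals of all cell modules. As an application, we settle Gavarini's two conjectures on diagrammatic minors and Pfaffians. Both are true in characteristic zero. Their conjectured extension to characteristic $p>f$ is false in general, and we determine exactly when it holds.

## Introduction

Brauer [Br] introduced the algebras $\mathcal B_f^{(x)}$ to describe the centralizers of orthogonal and symplectic groups on tensor space. The parameters for which they are semisimple are known from [Wz], [Ru] and [RS1]. For the other parameters, one would like to write down the radical.

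Gavarini [Ga] wrote down a part of it. Let $x=n$ or $x=-2n$, with $n\ge1$. His main result (Theorem 5.3) is that, in characteristic zero, the radical contains the span $R$ of those diagrammatic minors, or Pfaffians, whose diagrams have at most $n$ vertical edges. He conjectured that $R$ is all of the radical of the corresponding ideal of the standard series, and that it produces the radicals of the corresponding cell modules. He extended both conjectures to characteristic $p>f$. His construction says nothing outside that ideal, and it does not cover odd negative parameters.

The decomposition numbers have since been found, in characteristic zero [Ma], [CD] and in characteristic $p>f$ [Sh], [LT]. In characteristic zero there are also gradings [ES], [Li], restriction rules for all simple modules, and path bases for the permissible simple modules [DM].

Here we describe the entire radical. We partition the up-down tableaux of length $f$ into classes, according to their residues and a parity datum. Each class $C$ gives an explicit idempotent $e_C$, and we show that **exactly one simple module is not killed by $e_C$**. Call a tableau *maximal* if its shape is the largest in its class, and let $m_{st}$ be the Murphy basis. Our main result (Theorem 4.5) is that

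$$\big\{\,e_{[s]}\,m_{st}\,e_{[t]}\ :\ s\text{ or }t\text{ is not maximal}\,\big\}$$

is a basis of $\mathrm{Rad}\big(\mathcal B_f^{(x)}\big)$. There is no condition on $x$, and the characteristic may be zero or any prime $p>f$.

We then return to minors and Pfaffians. The inclusion $R\subseteq\mathrm{Rad}$ holds over every field (Lemma 5.2). Both conjectures hold in characteristic zero (Theorem 5.4). For $n<f<p$ they hold precisely below an explicit threshold, apart from one sporadic case (Theorem 5.6).

We do not determine the radical when $0<p\le f$. In that range it maps onto the radical of the modular group algebra of $S_f$, whose dimension is unknown in general.

## § 1 The Brauer algebra and its cell modules

**1.1 Diagrams.** Fix $f\ge2$, a field $\Bbbk$ of characteristic $p$, and $x\in\Bbbk$. Unless stated otherwise, **we assume that $p=0$ or $p>f$**. When $p=0$, inequalities of the form $m<p$ are understood to hold.

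An $(a,b)$-*diagram* is a perfect matching of $a$ top and $b$ bottom vertices. Let $\mathcal B_{a,b}$ be the vector space with these diagrams as basis. Diagrams are multiplied by stacking, each closed loop giving a factor $x$, and $*$ turns them upside down. The Brauer algebra is $\mathcal B_m=\mathcal B_m^{(x)}=\mathcal B_{m,m}$.

A superscript $\le\ell$, or $<\ell$, denotes the span of the diagrams with that many vertical edges. The ideals $\mathcal B_f^{\le\ell}$ form the standard series. We write $s_{ab}$ for a transposition, and $h_{ab}$ for the diagram with the arc $\{a,b\}$ in both rows and straight vertical edges elsewhere.

**1.2 Cell modules.** Let $m\le f$, and let $\lambda$ be a partition of $\ell\le m$ with $\ell\equiv m \pmod 2$. Write $\lambda'$ for its transpose and $M_\lambda$ for the corresponding simple $S_\ell$-module. Set

$$\Delta_m(\lambda):=\big(\mathcal B_{m,\ell}/\mathcal B_{m,\ell}^{<\ell}\big)\otimes_{S_\ell}M_\lambda .$$

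This is the module $H^\lambda_{m,(m-\ell)/2}$ of [Ga]. We use the following standard facts ([GL], [DWH], [CDM, §2]).

**(A)** The algebra $\mathcal B_m$ is cellular, with cell modules $\Delta_m(\lambda)$. The quotient $L_m(\lambda)$ of $\Delta_m(\lambda)$ by the radical of its bilinear form is non-zero, unless $x=0$, $\lambda=\emptyset$ and $m>0$. The non-zero $L_m(\lambda)$ are the simple modules, and they are absolutely simple and self-dual. Each is the head of $\Delta_m(\lambda)$, and is killed by $\mathcal B_m^{\le \ell}$ exactly when $\ell<|\lambda|$. If $|\lambda|=m$, then $L_m(\lambda)=M_\lambda$.

**(B)** The multiplicity $d_{\kappa\lambda}:=[\Delta_m(\kappa):L_m(\lambda)]$ is independent of $m$, as long as both modules are defined and $L_m(\lambda)\neq0$. We have $d_{\lambda\lambda}=1$, and otherwise $d_{\kappa\lambda}=0$ unless $|\kappa|<|\lambda|$.

**(C)** The restriction of $\Delta_m(\kappa)$ to $\mathcal B_{m-1}$ has a filtration whose factors are the $\Delta_{m-1}(\nu)$, each occurring once, where $|\nu|\le m-1$ and $\nu$ differs from $\kappa$ by one box.

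**1.3 Residues and paths.** Put $y:=(x-1)/2$. The box in row $a$ and column $b$ has *content* $c=b-a$ and *residue* $y+c\in\Bbbk$. The Jucys–Murphy elements [Na] are

$$X_j:=y+\sum_{a<j}(s_{aj}-h_{aj}).$$

They commute and are fixed by $*$. The sum $X_1+\dots+X_m$ is central in $\mathcal B_m$, and it acts on $\Delta_m(\lambda)$ as the sum of the residues of the boxes of $\lambda$.

A *step of residue $i$* adds a box of residue $i$, or removes a box of residue $-i$. Let $F_i\nu$ be the formal sum of the partitions reached from $\nu$ by such a step, and extend $F_i$ linearly. For a $\mathcal B_m$-module $M$, let $\mathrm{Res}_iM$ be the generalized $i$-eigenspace of $X_m$, which is a $\mathcal B_{m-1}$-module. By (C), $\mathrm{Res}_i\Delta_m(\kappa)$ is filtered by the $\Delta_{m-1}(\nu)$ such that $\kappa$ occurs in $F_i\nu$.

A *path*, or up-down tableau, is a sequence of steps $s=(\emptyset=s_0,s_1,\dots,s_f)$. Its *shape* is $s_f$. We need the Murphy basis ([En], [RS2]; see also [GG]).

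**(D)** The algebra $\mathcal B_f$ has an explicit cellular basis $m_{st}$, defined over $\mathbb Z[x]$ and indexed by the pairs of paths with a common shape $\lambda$. One has $m_{st}\in\mathcal B_f^{\le|\lambda|}$. The corresponding basis $m_s$ of $\Delta_f(\lambda)$ can be ordered so that every $X_j$ acts triangularly. The diagonal entry of $X_j$ at $m_s$ is the residue of the $j$-th step of $s$.

**Lemma 1.4** (cf. [DWH]). *Let $|\lambda|=m\le f$, and let $\kappa$ be obtained from $\lambda$ by removing two boxes with opposite residues. Then $d_{\kappa\lambda}=0$ if these boxes form a vertical domino, and $d_{\kappa\lambda}=1$ otherwise.*

*Proof.* As an $S_m$-module, $\Delta_m(\kappa)$ is induced from $M_\kappa\boxtimes M_{(2)}$. By Pieri's rule, it does not contain $M_\lambda$ in the first case, and it contains it once in the second.

On that copy of $M_\lambda$, the element $\sum_{a<b}h_{ab}=my+\sum_{a<b}s_{ab}-\sum_jX_j$ acts as the sum of the two residues, which is zero. The images of the $h_{ab}$ on $\Delta_m(\kappa)$ are linearly independent, since they are spanned by diagrams with different top arcs. So every $h_{ab}$ kills the copy, which is therefore a $\mathcal B_m$-submodule. $\square$

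## § 2 Words, mirrors and cups

**2.1 Words.** We use a form of the type $D$ cup calculus of [Ma], [CD], [LS]. A *word* is an infinite sequence of signs with only finitely many $+$.

Match the letters $-$ and $+$ as opening and closing brackets. Then join the unmatched letters $+$ in consecutive pairs from the left, leaving the last one alone if their number is odd. The pairs obtained in both stages are the *cups* of the word. To *flip* a cup is to change both its signs. Let $K(w)$ be the sum of the words obtained from $w$ by flipping any set of cups.

A *marked word* has the form $\diamond v$, where $v$ is a word. Its cups are those of $-v$, and flips leave $\diamond$ unchanged. This defines $K(\diamond v)$.

We need the following linear operators.

- $\tau$ changes the first sign.
- $\cup_a$ inserts $(-+)+(+-)$ at places $a,a+1$.
- $\cap_a$ deletes the letters at places $a,a+1$ if they differ, and gives $0$ otherwise.
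- $\pi$ replaces the first letter by $\diamond$.
- $\iota$ sends $\diamond v$ to $(+v)+(-v)$.

**Lemma 2.2.** *(a) We have $\tau K(w)=K(\tau w)$. Also $\cup_aK(w)=K(w')$, where $w'$ is $w$ with $-+$ inserted at places $a,a+1$.*

*(b) The sum $\cap_aK(w)$ is $0$, $K(w')$ or $2K(w')$, for some word $w'$.*

*(c) We have $\pi K(\pm v)=K(\diamond v)$ and $\iota K(\diamond v)=K(+v)+K(-v)$. For $a\ge2$, the claims on $\cup_a$ and $\cap_a$ also hold for marked words.*

*Proof.* (a) Let $u_1,u_2,\dots$ be the letters $+$ of $v$ left unmatched by the bracket rule. In both $+v$ and $-v$, the first letter is joined to $u_1$ (if it exists), then $u_2$ to $u_3$, and so on. So the two words have the same cups, which gives the first claim. Inserting $-+$ creates one cup and preserves the others, which gives the second.

(b) We use induction on the number of letters $+$. If $w=(\pm,-,-,\dots)$, then $K(w)=w$ and the claim is clear.

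If $w$ contains $-+$ at places $b,b+1$, then $K(w)=\cup_bK(v)$, where $v$ has fewer letters $+$. Now $\cap_b\cup_b=2$ and $\cap_{b\pm1}\cup_b=1$. In the other cases $\cap_a$ and $\cup_b$ commute, up to a shift of indices, so induction and (a) apply.

Otherwise $w$ begins with the cup $++$. Then $\cap_1K(w)=0$. For $a\ge2$ we have $\cap_aK(w)=\tau\cap_aK(\tau w)$, and induction applies again.

(c) By definition $K(\diamond v)=\pi K(-v)$. Now use $\pi\tau=\pi$ and $\iota\pi=1+\tau$, and note that $\pi$ commutes with $\cup_a$ and $\cap_a$ for $a\ge2$. $\square$

**2.3 Beads and mirrors.** A *position* is an element of $\mathbb Z+\frac12$. A partition $\lambda$ has *beads* at the positions $\lambda_j-j+\frac12$, for $j\ge1$. It has *holes* at the remaining positions, namely $j-\lambda'_j-\frac12$. Adding a box of content $c$ moves a bead from $c-\frac12$ to $c+\frac12$.

A *mirror* is a number $z\in\frac12\mathbb Z$ such that $y+z=0$ in $\Bbbk$. Two contents have opposite residues exactly when their midpoint is a mirror. If $p=0$, there is at most one mirror. If $p>0$, distinct mirrors are at distance at least $p/2$, and consequently:

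**(2.1)** *If two intervals centred at distinct mirrors meet, their union has length at least $p$. If the length is exactly $p$, they have only one common point.*

Fix a mirror $z$, and go outwards through the *pairs* of positions $\{z-d,z+d\}$, for $d>0$. Write $+$ if the only bead of the pair is on the right, and $-$ if it is on the left. Skip the pairs with no bead or two beads. If $z$ is itself a hole, put $\diamond$ in front. The result is the word $w_z(\lambda)$.

Flipping one of its cups exchanges bead and hole in the corresponding pairs. This amounts to moving beads to the left, so it yields a proper subpartition. The size drops by an even number.

Let $A_z(\lambda)$ be the interval $[z-d,z+d]$ spanned by the outermost $+$; it is empty if there is no $+$. It contains all the cups at $z$. It starts with a hole and ends with a bead, so it lies in $[\frac12-\lambda'_1,\lambda_1-\frac12]$, whose length is at most $|\lambda|$. Hence, for $|\lambda|<p$, (2.1) shows that the intervals $A_z(\lambda)$ are pairwise disjoint, and that none of them contains a second mirror.

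**Definition 2.4.** Let $|\lambda|<p$.

(a) $K(\lambda)$ is the sum of the partitions obtained from $\lambda$ by flipping any set of cups, at any mirrors. $K_z(\lambda)$ is the analogous sum using only the cups at $z$.

(b) The *signature* $\sigma(\lambda)$ is the following function on those mirrors which are positions. Its value at a hole is $0$. Its value at a bead is $(-1)^b$, where $b$ is the number of beads to the right.

**All the terms of $K(\lambda)$ have signature $\sigma(\lambda)$.** Indeed, if the mirror $z$ is a bead, a flip at $z$ changes the number of letters $+$ by $0$ or $2$. A flip at any other mirror takes place entirely on one side of $z$.

**Proposition 2.5.** *Let $|\nu|+1<p$ and $i\in\Bbbk$. For any signature, the part of $F_iK(\nu)$ with that signature is $0$, $K(\lambda)$ or $2K(\lambda)$, for some partition $\lambda$.*

*Proof.* The terms of $K(\nu)$ are contained in $\nu$. So their addable and removable boxes have contents in $[-\nu'_1,\nu_1]$, and distinct integers in this range give distinct residues.

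If there is no mirror, then $K$ is the identity and $F_i\nu$ has at most one term. If there are mirrors but $i$ is not the residue of any content, then $F_i=0$. We exclude these two cases.

Let $J=\mathbb Z$ if $p=0$. Otherwise, let $J$ be a set of $p$ consecutive integers containing $-\nu_1',\dots,\nu_1$. Let $c,c'\in J$ be the contents with residues $i,-i$, and let $z:=(c+c')/2$, which is a mirror. Put

$$P:=\{c-\tfrac12,\;c'+\tfrac12\},\qquad Q:=\{c+\tfrac12,\;c'-\tfrac12\}.$$

On the terms of $K(\nu)$, the operator $F_i$ moves a bead from $c-\frac12$ to $c+\frac12$, or from $c'+\frac12$ to $c'-\frac12$. The numbers of beads in $P$ and in $Q$ are the same for all terms of $K_z(\nu)$. Inspecting the two moves, we find that $F_i$ acts on their words at $z$ as follows. In all cases not listed, it acts by zero.

| row | location | beads in $P$, $Q$ | action |
|---|---|---|---|
| 1 | $c=z$, so $P=Q$ | one bead | $\tau$ |
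| 2 | $\lvert c-z\rvert\ge1$ | $(1,0)$ or $(2,1)$ | identity |
| 3 | $\lvert c-z\rvert\ge1$ | $(2,0)$ | $\cup_a$ |
| 4 | $\lvert c-z\rvert\ge1$ | $(1,1)$ | $\cap_a$ |
| 5 | $c=z+\frac12$, so $P=\{z\}$ | $(1,0)$ | $\pi\cup_1$ |
| 6 | $c=z+\frac12$ | $(1,1)$ | $\pi$ |
| 7 | $c=z-\frac12$, so $Q=\{z\}$ | $(2,0)$ | $\iota$ |
| 8 | $c=z-\frac12$ | $(1,0)$ | $\cap_1\iota$ |

By Lemma 2.2, in rows 1–6 the sum $F_iK_z(\nu)$ is $0$, $K_z(\lambda)$ or $2K_z(\lambda)$. In rows 7 and 8 it is a sum of two such expressions. In these two, the numbers of letters $+$ have opposite parities, so the signatures differ at $z$.

It remains to deal with the other mirrors, so let $p>0$. Put $\hat J:=[\min J-\frac12,\ \max J+\frac12]$, an interval of length $p$. Let $A\subseteq\hat J$ be the smallest interval containing $P$, $Q$ and $A_z(\nu)$; it is centred at $z$. Let $\rho$ be $\nu$ or a term of $F_iK_z(\nu)$, so that $\rho$ agrees with $\nu$ outside $A$.

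We claim that $A_{z'}(\rho)$ misses $A$ for every mirror $z'\ne z$. Both intervals lie in $\hat J$. If they met, then by (2.1) one end of $A_{z'}(\rho)$ would be an end of $\hat J$ lying outside $A$. But $A_{z'}(\rho)$ starts with a hole and ends with a bead, whereas $\nu$ has a bead at the left end of $\hat J$ and a hole at the right end. This proves the claim.

Thus $\nu$ and $\rho$ have the same cups at the mirrors $z'\neq z$, and all of these lie outside $A$. Flipping them in all possible ways commutes with $F_i$. It turns $K_z(\nu)$ into $K(\nu)$, and each $K_z(\lambda)$ into $K(\lambda)$. $\square$

## § 3 Composition factors

The decomposition numbers are known ([Ma], [CD], [Sh], [LT]). We need them in the exact form below, uniformly in $p$ and $x$, so we include a proof. It follows the translation method of [Ma] and [CD].

**Theorem 3.1.** *If $|\lambda|\le f$, then $\sum_\kappa d_{\kappa\lambda}\,\kappa=K(\lambda)$.*

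*Proof.* Write $D(\lambda)$ for the left-hand side. We use induction on $m=|\lambda|$, the case $m=0$ being trivial.

Let $\nu$ be obtained from $\lambda$ by removing a box of residue $i$. Put $n_\kappa:=[\mathrm{Res}_iL_m(\kappa):L_{m-1}(\nu)]$. For each $\rho$, compute $[\mathrm{Res}_i\Delta_m(\rho):L_{m-1}(\nu)]$ in two ways: by §1.3, and by a composition series of $\Delta_m(\rho)$. With the induction hypothesis, this gives

$$F_iK(\nu)=D(\lambda)+\sum_{|\kappa|<m}n_\kappa K(\kappa).\tag{3.1}$$

Here we used that $\lambda$ is the only partition of size $m$ in $F_i\nu$.

*First case: no word of $\lambda$ contains a $+$.* Choose any $\nu$ as above. If there is no mirror, then $F_iK(\nu)=\lambda$. Otherwise, use the notation of Proposition 2.5. Any other term of $F_iK_z(\nu)$ would arise from $\lambda$ by changing some letters $-$ into $+$. It would be larger than $\lambda$, which is impossible. The other mirrors carry no cups, so again $F_iK(\nu)=\lambda$. By (3.1), $D(\lambda)=\lambda=K(\lambda)$.

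*Second case: some $w_z(\lambda)$ contains a $+$.* Let $\{z-d,z+d\}$ be the innermost $+$. We remove the box whose content $c$ is chosen as follows; the rows refer to the table above.

- If $d=\frac12$, take $c=z$ (row 1).
- If $d=1$, take $c=z+\frac12$ when $z$ is a hole (row 5), and $c=z-\frac12$ when $z$ is a bead (row 7).
- If $d>1$ and $z+d-1$ is a hole, take $c=z+d-\frac12$ (row 2 or 3).
- If $d>1$ and $z+d-1$ is a bead, then so is $z-d+1$. Take $c=z-d+\frac12$ (row 2).

Both $c$ and $c'=2z-c$ lie in $[1-\lambda_1',\lambda_1-1]$. So they are the contents used in the proof of Proposition 2.5.

In rows 1 and 2 we have $F_i\nu=\lambda$. In rows 3, 5 and 7 we have $F_i\nu=\lambda+\lambda^-$, where $\lambda^-$ is $\nu$ with a box of content $c'$ removed. The two boxes of $\lambda/\lambda^-$ form a vertical domino in row 7 only. By Lemma 2.2,

$$F_iK(\nu)=K(\lambda)\ \text{ in rows 1, 2, 3, 5},\qquad F_iK(\nu)=K(\lambda)+K(\lambda^-)\ \text{ in row 7}.\tag{3.2}$$

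Let $\kappa$ be a term of this sum, so that $\kappa\subseteq\lambda$. The contents of its addable and removable boxes are at distance less than $p$ from $c$ and from $c'$. So a step of residue $i$ ending at $\kappa$ is one of the two moves from $P$ to $Q$. In the rows at hand, exactly one of these moves can be undone. Hence $\kappa$ occurs in $F_i\tilde\kappa$ for a unique partition $\tilde\kappa$.

Suppose now that $|\kappa|<m$ and $n_\kappa>0$. By (3.1), $\kappa$ is such a term, so $\mathrm{Res}_i\Delta_m(\kappa)\cong\Delta_{m-1}(\tilde\kappa)$. Moreover $L_{m-1}(\tilde\kappa)\ne0$. Otherwise we would have $x=0$, $\tilde\kappa=\emptyset$, $\kappa=(1)$ and $i=-\frac12$. Then $\kappa$ would also occur in $F_i(2)$, against uniqueness.

Since $X_m^*=X_m$, the module $\mathrm{Res}_iL_m(\kappa)$ is self-dual. It is also a non-zero quotient of $\Delta_{m-1}(\tilde\kappa)$. So its head and its socle are both $L_{m-1}(\tilde\kappa)$, which has multiplicity one, and therefore it is simple. It follows that $\tilde\kappa=\nu$, that is, $\kappa=\lambda^-$.

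Thus in rows 1 and 2 all the $n_\kappa$ in (3.1) vanish. In the other rows only $n_{\lambda^-}$ can be non-zero, and the coefficient of $\lambda^-$ in (3.1) gives $1=d_{\lambda^-\lambda}+n_{\lambda^-}$. By Lemma 1.4, $n_{\lambda^-}$ is $0$ in rows 3 and 5, and $1$ in row 7. Comparing (3.1) with (3.2), we get $D(\lambda)=K(\lambda)$. $\square$

**Corollary 3.2.** *Let $m\le f$, and fix a signature. Then $\mathcal B_m$ has a central idempotent acting as $1$ on the cell modules with that signature, and as $0$ on the others.*

*Proof.* If $d_{\kappa\lambda}\ne0$, then $\sigma(\kappa)=\sigma(\lambda)$. The relation $d_{\kappa\lambda}\neq0$ generates the blocks, by [GL, (3.9)]. $\square$

## § 4 The radical of $\mathcal B_f^{(x)}$

**4.1 Seminormal idempotents.** Consider the Brauer algebra with parameter $x+\epsilon$, over $\mathcal O:=\Bbbk[[\epsilon]]$ and over $\mathbb K:=\Bbbk((\epsilon))$. The $j$-th step of a path $s$ now has a *generic residue* $r_j(s)=\pm(y+\frac\epsilon2+c)$.

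Distinct steps from a partition of size less than $f$ have distinct generic residues. So these residues separate the paths. By (D) and [Mt, §3], the algebra over $\mathbb K$ is split semisimple. Its cell modules have bases of simultaneous eigenvectors of the $X_j$, indexed by paths. The projection onto the line indexed by $s$ is

$$E_s=\prod_{j=1}^f\ \prod_{r\ne r_j(s)}\frac{X_j-r}{r_j(s)-r},\tag{4.1}$$

where $r$ runs over the generic residues of the $j$-th steps of all paths.

**Definition 4.2.** Two paths $s,t$ are *equivalent* if, for every $j$, their $j$-th steps have the same residue in $\Bbbk$, and $\sigma(s_j)=\sigma(t_j)$. We write $[s]$ for the class of $s$. The path $s$ is *maximal* if no equivalent path has a shape of larger size.

**Proposition 4.3.** *Let $C$ be an equivalence class.*

*(a) The sum $\sum_{s\in C}E_s$ has no pole at $\epsilon=0$. Let $e_C\in\mathcal B_f$ be its value there. The $e_C$ are orthogonal idempotents with sum $1$, and they are fixed by $*$. The dimension of $e_C\Delta_f(\kappa)$ is the number of paths in $C$ of shape $\kappa$.*

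*(b) There are a partition $\lambda_C$ and a power $n_C$ of $2$ such that $\sum_{s\in C}s_f=n_CK(\lambda_C)$. In particular, the maximal paths in $C$ are those of shape $\lambda_C$, and there are $n_C$ of them.*

*Proof.* (a) Since $\mathcal O$ is complete, idempotents lift. So the commutative algebra $\mathcal O[X_j]$ contains the sum of those $E_s$ whose $j$-th step has a given residue in $\Bbbk$.

Likewise, the idempotent of Corollary 3.2 for $\mathcal B_j$ lifts to a central idempotent over $\mathcal O$. The lift acts as $1$ or $0$ on each cell module, according to its signature. The first $j$ factors of (4.1) give the seminormal idempotents of $\mathcal B_j$. Hence the lift is the sum of those $E_s$ for which $s_j$ has the given signature.

The product of these idempotents, over all $j$, is $\sum_{s\in C}E_s$. So this sum is defined over $\mathcal O$. The remaining claims hold over $\mathbb K$, and they survive reduction modulo $\epsilon$.

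(b) Use induction on the length of the paths. A class of length $j$ consists of all one-step extensions of a class of length $j-1$ that have a given residue and a given signature. Now apply Proposition 2.5, which is possible since $j\le f<p$. $\square$

If $p=0$ and $x$ is not an even integer, no mirror is a position. Then $e_C$ is just the projection onto a simultaneous generalized eigenspace of $X_1,\dots,X_f$.

**Theorem 4.4.** *(a) We have $e_CL_f(\lambda)=0$ for $\lambda\ne\lambda_C$, and $\dim e_CL_f(\lambda_C)=n_C$.*

*(b) The vectors $e_{[s]}m_s$, for $s$ of shape $\lambda$, form a basis of $\Delta_f(\lambda)$. Those with $s$ not maximal form a basis of the kernel of $\Delta_f(\lambda)\to L_f(\lambda)$. Those with $s$ maximal map to a basis of $L_f(\lambda)$.*

*Proof.* (a) By Proposition 4.3 and Theorem 3.1,

$$n_CK(\lambda_C)=\sum_\kappa\dim\big(e_C\Delta_f(\kappa)\big)\,\kappa=\sum_\lambda\dim\big(e_CL_f(\lambda)\big)\,K(\lambda).$$

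The $K(\lambda)$ are linearly independent, by unitriangularity. The claim follows.

(b) By (D) and (4.1), $e_{[s]}$ acts triangularly on the Murphy basis, with diagonal entry $1$ at $m_s$. So the vectors $e_{[s]}m_s$ form a basis. By (a), the surjection $e_C\Delta_f(\lambda)\to e_CL_f(\lambda)$ is zero if $\lambda\ne\lambda_C$. If $\lambda=\lambda_C$, it is bijective, because both sides have dimension $n_C$. $\square$

We can now prove our main result.

**Theorem 4.5.** *Let $x\in\Bbbk$ be arbitrary, and let $p=0$ or $p>f$. For paths $s,t$ of the same shape, put $b_{st}:=e_{[s]}\,m_{st}\,e_{[t]}$.*

*(a) The $b_{st}$ form a basis of $\mathcal B_f^{(x)}$. Those for which $s$ or $t$ is not maximal form a basis of $\mathrm{Rad}\big(\mathcal B_f^{(x)}\big)$.*

*(b) If $g_\lambda$ is the number of maximal paths of shape $\lambda$, then*
$$\dim\mathrm{Rad}\big(\mathcal B_f^{(x)}\big)=(2f-1)!!-\sum_\lambda g_\lambda^2 .$$

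*(c) The radical is spanned by the products $e_C\mathbf d$ and $\mathbf d\,e_C$, where $C$ is any class and $\mathbf d$ is any diagram with fewer than $|\lambda_C|$ vertical edges.*

*Proof.* The cell layer of $\lambda$ is $\Delta_f(\lambda)\otimes\Delta_f(\lambda)$, and in it $b_{st}$ becomes $e_{[s]}m_s\otimes e_{[t]}m_t$. By Theorem 4.4(b), the $b_{st}$ form a basis of $\mathcal B_f$.

Let $C$ and $\mathbf d$ be as in (c). Then $\mathbf d$ kills $L_f(\lambda_C)$ by (A), while $e_C$ kills every other simple module by Theorem 4.4(a). So $e_C\mathbf d$ and $\mathbf d\,e_C$ lie in the radical.

If $s$ is not maximal, then $m_{st}e_{[t]}\in\mathcal B_f^{<|\lambda_{[s]}|}$. So $b_{st}$ is a linear combination of such products. By symmetry, the same holds if $t$ is not maximal.

The number of remaining basis elements is $\sum_\lambda g_\lambda^2$. By Theorem 4.4(b), this equals $\sum_\lambda(\dim L_f(\lambda))^2$, which is the codimension of the radical. All three claims follow. $\square$

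**Examples 4.6.** (a) Let $p=0$, $f=3$ and $x=1$. The paths of shape $(1)$ have residues $(0,0,0)$, $(0,1,-1)$ and $(0,-1,1)$. The last two are equivalent to the paths of shape $(2,1)$. So $g_{(1)}=1$, and the radical has dimension $9-1=8$.

(b) The signature cannot be omitted. For $f=2$ and $x=2$, the paths of shapes $\emptyset$ and $(1,1)$ have the same residues, yet the algebra is semisimple. Their signatures differ at the mirror $-\frac12$.

**4.7 Comparison with earlier work.** Summing seminormal idempotents over a class, and then specializing, is the method of Goodman and Wenzl [GW] for Temperley–Lieb algebras; see [Mt] for residue classes in general. For walled Brauer algebras in characteristic zero, an analogous path description of the simple modules comes from the grading of Brundan and Stroppel [BS].

For $p=0$, Theorem 4.4(a) is close to the restriction rules of [DM], and it could presumably be extracted from them or from the graded theory of [ES]. The bases constructed in [DM] cover only the permissible simple modules. Those of [BEG] concern the kernel and the image of the action on tensor space. We know of no earlier basis of the radical valid for all parameters.

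## § 5 Applications: minors, Pfaffians and Gavarini's conjectures

**5.1 The conjectures.** Let $n\ge1$. In the *orthogonal case* we take $x=n$, and in the *symplectic case* we take $x=-2n$.

Choose $2n+2$ *moving* vertices in $\mathcal B_{a,b}$, and fix a matching of the others. A *Pfaffian* is the sum of the diagrams obtained by matching the moving vertices in all possible ways. For a *minor*, split the moving vertices into two sets of size $n+1$, and take the alternating sum over all bijections between these sets. By a *relation* we mean a minor in the orthogonal case, and a Pfaffian in the symplectic case.

Put $\mathcal I:=\mathcal B_f^{\le n}$, and let $R$ be the span of the relations lying in $\mathcal I$. In the notation of [Ga], these are $\mathcal B_f^{(x)}([(f-n+1)/2])$ and $R_f^{(x)}$. Conjectures 5.10 and 5.14 of [Ga] read as follows.

**(I)** $R=\mathrm{Rad}(\mathcal B_f)\cap\mathcal I$.

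**(II)** $R\,\Delta_f(\lambda)=\mathrm{Rad}\,\Delta_f(\lambda)$ whenever $|\lambda|\le n$.

**Lemma 5.2.** *Over an arbitrary field, the product of a relation and a diagram is a scalar multiple of a relation, or zero. Moreover, $R$ is an ideal and $R^3=0$. In particular, $R\subseteq\mathrm{Rad}(\mathcal B_f)$.*

*Proof.* The first claim is essentially [Ga, Lemma 5.4]. If the product joins no two moving vertices, it is a relation times a power of $x$. Suppose that it joins two of them. In a minor, if they lie in the same set, the terms cancel in pairs. If they lie in different sets, the contraction produces the factor $x-n=0$. In a Pfaffian, it produces the factor $x+2n=0$.

So $R$ is an ideal. Every diagram of $\mathcal I$ factors through a row of at most $n$ vertices, and there are no relations in $\mathcal B_{a,b}$ for $a,b\le n$. Hence $\mathcal IR\,\mathcal I=0$. $\square$

We return to the assumption that $p=0$ or $p>f$. Call $\mu$ *permissible* if $\mu_1'+\mu_2'\le n$ in the orthogonal case, or $\mu_1\le n$ in the symplectic case. An *obstruction* is a pair $(\mu,\lambda)$ such that:

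- $\mu$ is permissible, $|\mu|\le f$ and $|\mu|\equiv f\pmod2$;
- $\lambda\ne\mu$ is a term of $K(\mu)$, and $|\lambda|\le n$.

The next proof sorts composition factors by permissibility, as Lehrer and Zhang [LZ] do for $x=3$.

**Proposition 5.3.** *Assume $x\ne0$ in $\Bbbk$. Then (I) and (II) are equivalent, and they hold if and only if there is no obstruction.*

*Proof.* Let $|\lambda|=\ell\le n$. Let $N_a\subseteq\Delta_a(\lambda)$ be the span of the vectors $r\otimes v$, with $r$ a relation in $\mathcal B_{a,\ell}$. By Lemma 5.2, $N_a$ is a submodule, and every relation in $\mathcal B_a$ maps $\Delta_a(\lambda)$ into it.

If $\mathbf d$ is an $(f,\ell)$-diagram with $\ell$ vertical edges, then $\mathbf d^*\mathbf d$ is a non-zero scalar. So a relation $r\in\mathcal B_{f,\ell}$ is proportional to $(r\mathbf d^*)\mathbf d$, where $r\mathbf d^*\in R$. Hence $N_f=R\,\Delta_f(\lambda)$.

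We claim that *a composition factor $L_f(\mu)$ of $\Delta_f(\lambda)$ lies in $N_f$ exactly when $\mu$ is not permissible.* Put $a=|\mu|$. Let $\mathbf d$ be an $(f,a)$-diagram with $a$ vertical edges, and truncate by the idempotent proportional to $\mathbf d\mathbf d^*$. This turns $\mathcal B_f$, $\Delta_f(\lambda)$, $N_f$ and $L_f(\mu)$ into $\mathcal B_a$, $\Delta_a(\lambda)$, $N_a$ and $M_\mu$. So it suffices to prove the claim for $\mathcal B_a$.

Suppose $\mu$ is not permissible. Consider relations in $\mathcal B_a$ with $n+1$ moving vertices in each row. Modulo diagrams with arcs, a suitable minor is a product of two antisymmetrizers, on $\alpha\le\mu_1'$ and on $\beta\le\mu_2'$ letters, where $\alpha+\beta=n+1$. A suitable Pfaffian is the symmetrizer on $n+1\le\mu_1$ letters. In either case the relation acts non-trivially on $M_\mu$. As it kills $\Delta_a(\lambda)/N_a$, the factor $M_\mu$ does not occur in this quotient.

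Suppose $\mu$ is permissible. A relation in $\mathcal B_{a,\ell}$ has at least $n+2$ moving vertices in its top row. A minor is antisymmetric in two disjoint sets which together exhaust these vertices. A Pfaffian is symmetric in all of them. By Pieri's rule, every $S_a$-constituent $M_\rho$ of $N_a$ has $\rho_1'+\rho_2'\ge n+2$, respectively $\rho_1\ge n+2$. So $M_\mu$ does not occur in $N_a$. This proves the claim.

By the claim and Theorem 3.1, (II) holds if and only if there is no obstruction.

Assume (I). Since $\Delta_f(\lambda)=\mathcal I\Delta_f(\lambda)$, we get $\mathrm{Rad}\,\Delta_f(\lambda)=\mathrm{Rad}(\mathcal B_f)\,\mathcal I\Delta_f(\lambda)\subseteq R\,\Delta_f(\lambda)$. Together with Lemma 5.2, this gives (II).

Assume (II). For $\ell\le n$, consider the layer $\mathcal B_f^{\le\ell}/\mathcal B_f^{<\ell}=\bigoplus_{|\lambda|=\ell}\Delta_f(\lambda)\otimes\Delta_f(\lambda)$. The image of $R\cap\mathcal B_f^{\le\ell}$ in it contains $N_f\otimes\Delta_f(\lambda)+\Delta_f(\lambda)\otimes N_f$ for each $\lambda$. Therefore

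$$\dim\mathcal I/R\le\sum_{|\lambda|\le n}\big(\dim L_f(\lambda)\big)^2=\dim\mathcal I\big/\big(\mathrm{Rad}(\mathcal B_f)\cap\mathcal I\big).$$

Together with Lemma 5.2, this gives (I). $\square$

From now on we label a mirror $z$ by the integer $\delta=1-2z$. Thus the mirrors are the integers $\delta$ whose image in $\Bbbk$ is $x$. In coordinates centred at the mirror, the beads and the holes of $\mu$ are, respectively, at

$$\mu_j-j+\delta/2\qquad\text{and}\qquad j-1-\mu_j'+\delta/2 .$$

Every cup involves two holes with negative sum, and a bead with positive coordinate. So a cup of $\mu$ at $\delta$ requires

$$\mu_1'+\mu_2'\ge\delta+2\qquad\text{and}\qquad\mu_1>1-\delta/2.\tag{5.1}$$

**Theorem 5.4.** *In characteristic zero, (I) and (II) hold for all $n$ and $f$, in both the orthogonal and the symplectic case.*

*Proof.* The only mirror is $\delta=x$. By (5.1), a permissible partition has no cup there. So there is no obstruction. $\square$

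**5.5 The case of positive characteristic.** Let $p>f$. If $n\ge f$, then $R=0$ and $\mathcal I=\mathcal B_f$. So (I) just says that $\mathcal B_f$ is semisimple, which is decided in [Ru], [RS1]. For the remaining range, put

$$f_0:=\begin{cases}p-2n+2&\text{in the orthogonal case, $n$ odd},\\ 2p-3n+6&\text{in the orthogonal case, $n$ even},\\ 2p-5n+2&\text{in the symplectic case}.\end{cases}$$

**Theorem 5.6.** *Let $n<f<p$. Then (I) and (II) hold if $f<f_0$, and also in the symplectic case with $(n,f,p)=(3,4,5)$. In all other cases both fail.*

*Proof.* Here $x\ne0$, so Proposition 5.3 applies.

*An obstruction forces $f\ge f_0$.* Let $(\mu,\lambda)$ be an obstruction. Choose one of the flipped cups, say at the mirror $\delta$. Flipping it changes the size by some $g>0$, and $|\mu|\ge|\lambda|+g$.

The number $g$ is twice the sum of two holes of $\lambda$. If the cup does not contain $\diamond$, then $-g$ is also twice the sum of two beads of $\lambda$. If it does contain $\diamond$, then $\delta$ is even and $-g$ is twice a single bead of $\lambda$. Since $|\lambda|\le n$, the coordinates above give

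$$|\mu|\ge2\delta+2-n,\qquad |\mu|\ge\begin{cases}6-2\delta-n&\text{without }\diamond,\\ 2-\delta-n&\text{with }\diamond.\end{cases}$$

In the symplectic case, (5.1) forces $\delta\ge p-2n$. The first bound then gives $f\ge f_0$.

In the orthogonal case, (5.1) forces $\delta\le n-p$. Without $\diamond$ we get $f\ge2p-3n+6\ge f_0$. With $\diamond$ and $n$ odd we get $f\ge p-2n+2=f_0$. With $\diamond$ and $n$ even we have $\delta\le n-2p$, so $f\ge2p-2n+2$. This is impossible for $n=2$, and it implies $f\ge f_0$ for $n\ge4$.

*The sporadic case.* Here $x=-6$ and $|\mu|\le4$. By (5.1), only the mirror $\delta=-1$ could carry a cup. That cup would involve two beads with positive sum, so $\mu_1+\mu_2\ge5$. Hence there is no obstruction.

*Construction of obstructions.* Let $e\ge1$ and $0\le\ell\le e$. Put $\alpha=\lceil\ell/2\rceil$, $\beta=\lfloor\ell/2\rfloor$ and $\gamma=(e+1-\beta,\ e+1-\alpha)$. Consider three families:

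1. $\delta=-2e$, with $\mu=(2e+2-\ell)$ and $\lambda=(\ell)$;
2. $\delta=2-e$ for $e$ odd, with $\mu=\gamma$ and $\lambda=(\alpha,\beta)$;
3. $\delta=e$, with $\mu'=\gamma$ and $\lambda'=(\alpha,\beta)$.

In each family, the coordinates above show that the word of $\mu$ at $\delta$ is $\diamond+$, $-+$ or $++$, followed only by letters $-$. Flipping its cup gives $\lambda$. Also $|\lambda|=\ell$ and $|\mu|=2e+2-\ell$.

Take for $\ell$ the largest integer with $\ell\le\min(n,e)$ and $\ell\equiv f\pmod2$. Then $|\mu|\equiv f\pmod 2$ and $|\mu|\le2e+3-\min(n,e)$. Since $n<f$, it follows that $|\mu|\le f$ whenever $e<n$ or $2e+2-n\le f$.

Now assume $f\ge f_0$. As $f<p$, this forces $n\ge3$ in the orthogonal case and $n\ge2$ in the symplectic case. Choose the family and $e$ as follows.

| case | family | $e$ |
|---|---|---|
| orthogonal, $n$ odd | 1 | $(p-n)/2$ |
| orthogonal, $n$ even | 2 | $p-n+2$ |
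| symplectic, $p>2n$ | 3 | $p-2n$ |
| symplectic, $n+2<p<2n$ | 2 | $2n-p+2$ |
| symplectic, $p=n+2\ge7$ | 3 | $4$ |

Since $p\ge n+2$, only the sporadic case is left out. In every line, $\delta\equiv x\pmod p$. In the first three lines $2e+2-n=f_0$, and in the last two $e<n$. So $|\mu|\le f$.

Finally, $\mu$ is permissible. In the first two lines it has one row and two rows, respectively. In the third and the fifth it has two columns. In the fourth, $\mu_1=\lceil|\mu|/2\rceil$ and $|\mu|\le n+2$, so $\mu_1\le n$. Hence $(\mu,\lambda)$ is an obstruction. $\square$

**Remarks 5.7.** (a) For each odd $n\ge3$, the orthogonal conjectures fail at $f=p-1$ for every prime $p>n$. A small symplectic counterexample is $(n,f,p)=(2,3,5)$. There $R=0$, while $\mathcal B_3^{(-4)}=\mathcal B_3^{(1)}$ has a non-zero radical inside $\mathcal I$.

(b) Even in characteristic zero, the radical is strictly larger than $R$ once $n\ge2$ and $f\ge n+3$. Take $\kappa$ of size $n+1$ or $n+2$, with $|\kappa|\equiv f\pmod 2$. In the orthogonal case choose $\kappa=(r,1^{n-2})$, and add the boxes $(n,1)$ and $(2,2)$. In the symplectic case choose $\kappa=(n,1^r)$, and add two boxes to the first row. By Lemma 1.4, $\Delta_f(\kappa)$ is not simple. As it is killed by $\mathcal I$, the radical is not contained in $\mathcal I$.

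## References

[BEG] C. Bowman, J. Enyang, F. M. Goodman, *The cellular second fundamental theorem of invariant theory for classical groups*, arXiv:1610.09009.

[Br] R. Brauer, *On algebras which are connected with the semisimple continuous groups*, Ann. of Math. **38** (1937).

[BS] J. Brundan, C. Stroppel, *Gradings on walled Brauer algebras and Khovanov's arc algebra*, Adv. Math. **231** (2012).

[CD] A. Cox, M. De Visscher, *Diagrammatic Kazhdan–Lusztig theory for the (walled) Brauer algebra*, arXiv:1009.4064.

[CDM] A. Cox, M. De Visscher, P. Martin, *The blocks of the Brauer algebra in characteristic zero*, arXiv:math/0601387.

[DM] M. De Visscher, P. Martin, *On Brauer algebra simple modules over the complex field*, arXiv:1205.6980.

[DWH] W. Doran, D. Wales, P. Hanlon, *On the semisimplicity of the Brauer centralizer algebras*, J. Algebra **211** (1999).

[En] J. Enyang, *Specht modules and semisimplicity criteria for Brauer and Birman–Murakami–Wenzl algebras*, arXiv:0705.4142.

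[ES] M. Ehrig, C. Stroppel, *Koszul gradings on Brauer algebras*, arXiv:1504.03924.

[Ga] F. Gavarini, *On the radical of Brauer algebras*, Math. Z. **260** (2008); arXiv:math/0606501.

[GG] F. M. Goodman, J. Graber, *On cellular algebras with Jucys Murphy elements*, arXiv:0907.3459.

[GL] J. Graham, G. Lehrer, *Cellular algebras*, Invent. Math. **123** (1996).

[GW] F. M. Goodman, H. Wenzl, *The Temperley–Lieb algebra at roots of unity*, Pacific J. Math. **161** (1993).

[Li] G. Li, *A KLR grading of the Brauer algebras*, arXiv:1409.1195.

[LS] T. Lejczyk, C. Stroppel, *A graphical description of $(D_n,A_{n-1})$ Kazhdan–Lusztig polynomials*, Glasgow Math. J. **55** (2013).

[LT] H. Li, R. Tange, *A combinatorial translation principle and diagram combinatorics for the symplectic group*, arXiv:2011.03606.

[LZ] G. I. Lehrer, R. B. Zhang, *On endomorphisms of quantum tensor space*, arXiv:0806.3807.

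[Ma] P. Martin, *The decomposition matrices of the Brauer algebra over the complex field*, Trans. Amer. Math. Soc. **367** (2015).

[Mt] A. Mathas, *Seminormal forms and Gram determinants for cellular algebras*, J. Reine Angew. Math. **619** (2008).

[Na] M. Nazarov, *Young's orthogonal form for Brauer's centralizer algebra*, J. Algebra **182** (1996).

[RS1] H. Rui, M. Si, *A criterion on the semisimple Brauer algebras II*, J. Combin. Theory Ser. A **113** (2006).

[RS2] H. Rui, M. Si, *Discriminants of Brauer algebras*, arXiv:math/0607267.

[Ru] H. Rui, *A criterion on the semisimple Brauer algebras*, J. Combin. Theory Ser. A **111** (2005).

[Sh] A. Shalile, *Decomposition numbers of Brauer algebras in non-dividing characteristic*, J. Algebra **423** (2015).

[Wz] H. Wenzl, *On the structure of Brauer's centralizer algebras*, Ann. of Math. **128** (1988).
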